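\documentclass[reqno,11pt]{article}
\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\FD}{\mathrm{FD}}

\begin{document}

\title{The second Weyl coefficients of linear elasticity:\\ a short proof}
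\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Capoferri, Friedlander, Levitin and Vassiliev for the second Weyl coefficients of linear elasticity on a compact Riemannian manifold of any dimension, with clamped or free boundary. On a flat cylinder we compare each problem with one solved by sines and cosines. Mode by mode, the counting functions differ by zero or one according to the sign of an explicit function, and the coefficients are obtained by averaging this sign. No scattering theory is needed.
\end{abstract}

{\small\tableofcontents}

\section{Statement of the problem and main results}\label{sec:main}

This note gives a new proof of the main result of Capoferri, Friedlander, Levitin and Vassiliev \cite[Theorem~1.8]{CFLV}, restated below as Theorem~\ref{thm:main}, which determines the boundary term in Weyl's law for an isotropic elastic body. Their proof runs Vassiliev's scattering algorithm \cite{Vas84,SaVa}, whose justification rests on microlocal analysis of the wave equation. Ours takes from the general theory only the classical fact that the second heat coefficient is a universal constant, and finds this constant by counting eigenvalues in one example. We compare the two proofs in Remark~\ref{rem:compare} and trace the origins of our ingredients in Appendix~\ref{app:history}.

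\medskip

Throughout, $(\Omega,g)$ is a compact connected smooth Riemannian manifold of dimension $d\ge2$ with non-empty boundary and outward unit normal $\mathbf n$. We fix Lam\'e constants with
\begin{equation}\label{eq:lame}
\mu>0,\qquad d\lambda+2\mu>0,
\end{equation}
and put
\[
\alpha:=\frac{\mu}{\lambda+2\mu}\in(0,1),\qquad \nu:=\frac{d-1}{2}.
\]
A complex vector field $\bu$ has strain $\varepsilon_{jk}(\bu):=\frac12(\nabla_ju_k+\nabla_ku_j)$. Its energy and boundary traction are
\[
\mathcal E[\bu]:=\int_\Omega\left(\lambda|\Div\bu|^2+2\mu|\varepsilon(\bu)|^2\right),
\qquad
\mathcal T\bu:=\lambda(\Div\bu)\,\mathbf n+2\mu\,\varepsilon(\bu)\,\mathbf n.
\]
They are related to the \emph{elasticity operator}
\[
(\mathcal L\bu)^j:=-\mu\left(\nabla_k\nabla^ku^j+{\Ric^j}_k\,u^k\right)-(\lambda+\mu)\nabla^j\nabla_ku^k
\]
by Green's formula
\begin{equation}\label{eq:green}
\mathcal E[\bu,\bv]=(\mathcal L\bu,\bv)_{L^2(\Omega)}+(\mathcal T\bu,\bv)_{L^2(\partial\Omega)}.
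\end{equation}
By \eqref{eq:lame} the form $\mathcal E$ is non-negative and obeys Korn's inequality
\begin{equation}\label{eq:korn}
\mathcal E[\bu]+\|\bu\|_{L^2}^2\ge\kappa\|\bu\|_{H^1}^2\qquad\text{for some }\kappa>0.
\end{equation}

The form domains $V_\Dir:=H^1_0(\Omega)$ and $V_\free:=H^1(\Omega)$ give the \emph{Dirichlet problem} ($\bu=0$ on $\partial\Omega$) and the \emph{free boundary problem} ($\mathcal T\bu=0$ on $\partial\Omega$) for $\mathcal L$. For $\aleph\in\{\Dir,\free\}$ we list the eigenvalues $\Lambda^\aleph_n$ with multiplicity and set
\begin{equation}\label{eq:NZ}
\mathcal N_\aleph(\Lambda):=\#\{n:\Lambda_n^\aleph<\Lambda\},
\qquad
\mathcal Z_\aleph(t):=\sum_n\er^{-t\Lambda_n^\aleph}=t\int_0^\infty\er^{-t\Lambda}\mathcal N_\aleph(\Lambda)\,\dr\Lambda.
\end{equation}
We recall two known facts about these functions.

\begin{fact}\label{fact:heat}
There are constants $\widetilde a$ and $\widetilde b_\aleph$, depending only on $d$, $\lambda$ and $\mu$, such that for every $(\Omega,g)$
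\begin{equation}\label{eq:Z2}
\mathcal Z_\aleph(t)=\widetilde a\Vol_d(\Omega)\,t^{-d/2}+\widetilde b_\aleph\Vol_{d-1}(\partial\Omega)\,t^{-\nu}+o(t^{-\nu})\qquad\text{as }t\to0^+.
\end{equation}
\end{fact}

This is a case of the heat trace expansion of Greiner and Seeley, see \cite[Theorem~2.6.1]{Gre}, \cite{See} and \cite[\S4.2]{Gru}. Their theorem applies to second order systems with positive definite principal symbol whose boundary conditions satisfy the Shapiro--Lopatinski condition with parameter.\footnote{The condition holds here. By Green's formula, a decaying solution of the homogeneous model problem on the half-line with $\Lambda\in\mathbb C\setminus(0,\infty)$ has zero energy, hence zero strain, and so vanishes.} It says that the first two coefficients are integrals, over $\Omega$ and $\partial\Omega$ respectively, of densities determined at each point by the leading coefficients of the operator and of the boundary conditions at that point. For $\mathcal L$ and $\mathcal T$, in coordinates orthonormal at the point and adapted to the boundary, these leading coefficients are the Euclidean ones, whence Fact~\ref{fact:heat}. We shall not use any formula for the densities.

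\begin{fact}\label{fact:abel}
If
\begin{equation}\label{eq:N2}
\mathcal N_\aleph(\Lambda)=a\Vol_d(\Omega)\,\Lambda^{d/2}+b_\aleph\Vol_{d-1}(\partial\Omega)\,\Lambda^{\nu}+o(\Lambda^{\nu})\qquad\text{as }\Lambda\to+\infty
\end{equation}
for some constants $a$ and $b_\aleph$, then $\widetilde b_\aleph=\Gamma(\nu+1)\,b_\aleph$.
\end{fact}

To see this, insert \eqref{eq:N2} into \eqref{eq:NZ}. The expansion \eqref{eq:N2} is known to exist when the associated branching billiards is neither dead-end nor absolutely periodic \cite[Theorem~6.1]{Vas84}. As in \cite{CFLV}, the problem is to find the value of $b_\aleph$. Billiards will play no part in our argument.

The answer involves Rayleigh's cubic
\[
R_\alpha(w):=w^3-8w^2+8(3-2\alpha)w+16(\alpha-1).
\]
It is concave on $[0,1]$, with $R_\alpha(0)<0<R_\alpha(1)$. It therefore has exactly one zero in $(0,1)$, at which it passes from negative to positive values. We write this zero as $\gamma_R^2$, with $\gamma_R>0$.

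\begin{thm}[{\cite[Theorem~1.8]{CFLV}}]\label{thm:main}
Put
\[
K:=\frac{\mu^{\frac{1-d}{2}}}{2^{d+1}\pi^{\frac{d-1}{2}}\Gamma\left(\frac{d+1}{2}\right)},
\qquad r(w):=\sqrt{(1-\alpha w)(w-1)}\quad\text{for }1\le w\le\alpha^{-1}.
\]
For any $(\Omega,g)$, the second coefficients in the expansion \eqref{eq:N2} are
\begin{align}
b_\Dir&=-K\left(\frac{4(d-1)}{\pi}\int_{\sqrt\alpha}^1\tau^{d-2}\arctan r(\tau^{-2})\,\dr\tau+\alpha^{\frac{d-1}2}+d-1\right),\label{eq:bDir}\\
b_\free&=K\left(\frac{4(d-1)}{\pi}\int_{\sqrt\alpha}^1\tau^{d-2}\arctan\frac{(\tau^{-2}-2)^2}{4\,r(\tau^{-2})}\,\dr\tau+\alpha^{\frac{d-1}2}+d-5+4\gamma_R^{1-d}\right).\label{eq:bfree}
\end{align}
Whether or not \eqref{eq:N2} holds on $(\Omega,g)$, the coefficients $\widetilde b_\aleph$ in \eqref{eq:Z2} are these numbers multiplied by $\Gamma\left(\frac{d+1}2\right)$.
\end{thm}

We shall obtain both formulae from a single one. For $\Im w>0$ let
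\begin{equation}\label{eq:pq}
p:=\sqrt{1-\alpha w},\qquad q:=\sqrt{1-w},\qquad \Re p>0,\quad\Re q>0,
\end{equation}
and
\begin{equation}\label{eq:m}
m_\Dir(w):=\frac{wq}{1-pq},\qquad m_\free(w):=\frac{4pq-(2-w)^2}{wp}.
\end{equation}
These functions are holomorphic in the upper half-plane, because there $p^2q^2-1=w(\alpha w-1-\alpha)\ne0$. In the symbol $\mp$ the upper sign will always refer to the Dirichlet case and the lower sign to the free one.

\begin{thm}\label{thm:phase}
We have $\Im m_\aleph(w)<0$ for $\Im w>0$. For almost every real $w$ define the \emph{phase}
\[
\theta_\aleph(w):=-\frac1\pi\arg m_\aleph(w+\ir0)\in[0,1].
\]
Then
\begin{equation}\label{eq:phase}
\frac{\widetilde b_\aleph}{\Gamma(\nu+1)}=\mp K\left(\alpha^\nu+d-3+4\nu\int_0^\infty\frac{\theta_\aleph(w)}{w^{\nu+1}}\,\dr w\right).
\end{equation}
\end{thm}

We prove Theorem~\ref{thm:phase} in \S\S\ref{sec:cyl}--\ref{sec:compare} and read off Theorem~\ref{thm:main} in \S\ref{sec:phase}. Formula \eqref{eq:phase} also gives, in a few lines (Appendix~\ref{app:odd}), a closed form in odd dimensions, where \cite[Appendix~D]{CFLV} uses two contour integrations.

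\begin{cor}\label{cor:odd}
If $d=2k+1$, then
\[
b_\aleph=\mp K\left(\alpha^k+2k-2-\frac{4}{(k-1)!}\left.\frac{\dr^k}{\dr w^k}\log m_\aleph(w)\right|_{w=0}\right).
\]
\end{cor}

\begin{rem}\label{rem:compare}
The proof in \cite{CFLV} starts from Vassiliev's formula for $b_\aleph$ in terms of scattering data on the half-line. For each boundary condition and each of two polarisations, one then finds the scattering matrices, classifies the thresholds as rigid or soft in order to fix the jumps of the phase, and looks for eigenvalues below and inside the continuous spectrum. We need neither that formula nor these steps. In particular, the inequality $\Im m_\aleph<0$ fixes the branch of the argument on the whole real line, and the Rayleigh wave appears simply as a change of sign of $m_\free$.
\end{rem}

\begin{rem}
It is noted in \cite{CFLV} that \eqref{eq:lame} may be relaxed to $\mu>0$, $\lambda+\mu>0$. Our proof covers this range as well. A field which depends on only two Cartesian coordinates satisfies $|\Div\bu|^2\le2|\varepsilon(\bu)|^2$. Fourier expansion along the boundary then gives $\mathcal E[\bu]\ge2\min\{\mu,\lambda+\mu\}\|\varepsilon(\bu)\|_{L^2}^2$ on a half-space and on a flat cylinder. This bound and $0<\alpha<1$ are all that we need from \eqref{eq:lame}.
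\end{rem}

\section{Reduction to a flat cylinder: two reflecting problems}\label{sec:cyl}

Dividing $\mathcal L$ by $\mu$ leaves $\alpha$ unchanged and multiplies both sides of \eqref{eq:phase} by $\mu^\nu$. We may therefore assume that
\[
\mu=1,\qquad\lambda+2=\alpha^{-1}.
\]
By Fact~\ref{fact:heat} we may also choose the manifold. From now on it is the flat cylinder
\[
\Omega=(\mathbb R/2\pi\mathbb Z)^{d-1}\times[0,\pi],\qquad\Vol_{d-1}(\partial\Omega)=2(2\pi)^{2\nu},
\]
with points $(y,z)$. We split vectors into tangential and normal parts, $\bu=(\bu_{\tan},u_d)$.

Consider the form $\mathcal E$ on two further domains,
\[
V_\DF:=\{\bu\in H^1(\Omega):\bu_{\tan}|_{\partial\Omega}=0\},
\qquad
V_\FD:=\{\bu\in H^1(\Omega):u_d|_{\partial\Omega}=0\};
\]
the labels are those of \cite{CM}. By \eqref{eq:green}, the accompanying natural boundary conditions are $(\mathcal T\bu)_d=0$ and $(\mathcal T\bu)_{\tan}=0$, respectively.

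\begin{lem}\label{lem:reflect}
With $C:=\frac12\pi^{d/2}(\alpha^{d/2}+d-1)$, we have, as $t\to0^+$,
\begin{align*}
\mathcal Z_\DF(t)&=Ct^{-d/2}-\tfrac12(\alpha^\nu+d-3)(\pi/t)^\nu+o(1),\\
\mathcal Z_\FD(t)&=Ct^{-d/2}+\tfrac12(\alpha^\nu+d-3)(\pi/t)^\nu+o(1).
\end{align*}
\end{lem}

\begin{proof}
For $\eta=(\xi,n)\in\mathbb Z^{d-1}\times\{0,1,2,\dots\}$ and $\mathbf c\in\mathbb C^d$ take the fields
\[
\er^{\ir\xi\cdot y}\left(\ir\,\mathbf c_{\tan}\sin nz,\ c_d\cos nz\right)\quad\text{for DF},
\qquad
\er^{\ir\xi\cdot y}\left(\mathbf c_{\tan}\cos nz,\ \ir\,c_d\sin nz\right)\quad\text{for FD}.
\]
Each family is complete in $L^2(\Omega)$. It satisfies its boundary conditions, since the components of $\bu$ and $\mathcal T\bu$ which have to vanish contain the factor $\sin nz$. The operator $\mathcal L$ acts on $\mathbf c$ by the matrix $|\eta|^2I+(\lambda+1)\eta\eta^T$.

For $n\ge1$ we get the eigenvalue $|\eta|^2/\alpha$ once and the eigenvalue $|\eta|^2$ with multiplicity $d-1$. In terms of $S_j(t):=\sum_{\eta\in\mathbb Z^j}\er^{-t|\eta|^2}$, these modes contribute to either trace
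\[
\tfrac12\left(S_d(t/\alpha)-S_{d-1}(t/\alpha)\right)+\tfrac{d-1}2\left(S_d(t)-S_{d-1}(t)\right).
\]
For $n=0$ only $c_d$ is present in the DF case, which contributes $S_{d-1}(t)$. Only $\mathbf c_{\tan}$ is present in the FD case, which contributes $S_{d-1}(t/\alpha)+(d-2)S_{d-1}(t)$. It remains to add up and use Poisson summation, $S_j(t)=(\pi/t)^{j/2}+o(1)$.
\end{proof}

\section{Changing one boundary condition: proof of Theorem~\ref{thm:phase}}\label{sec:compare}

We compare the Dirichlet problem with DF, and the free problem with FD. To treat both at once, put
\[
(V_0,V):=\begin{cases}(V_\Dir,V_\DF)&\text{if }\aleph=\Dir,\\ (V_\FD,V_\free)&\text{if }\aleph=\free.\end{cases}
\]
The point of this pairing is that, in both cases and in every dimension, the two spaces differ by a \emph{scalar} condition:
\begin{equation}\label{eq:V0}
V_0=\{\bu\in V:u_d|_{\partial\Omega}=0\}.
\end{equation}

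Fourier series in $y$ split our problems into one-dimensional ones, posed on fields $\er^{\ir\xi\cdot y}\bv(z)$ with $\xi\in\mathbb Z^{d-1}$. For a given $\xi$, let $D(\xi,\Lambda)$ be the number of eigenvalues below $\Lambda$ for $V$ minus the corresponding number for $V_0$. By \eqref{eq:V0} the codimension is two, one for each end of the interval. The variational principle and \eqref{eq:korn} give
\begin{equation}\label{eq:Dbound}
0\le D(\xi,\Lambda)\le2,\qquad D(\xi,\Lambda)=0\quad\text{for }\Lambda\le\kappa|\xi|^2-1.
\end{equation}
The next lemma finds the average behaviour of $D$.

\begin{lem}\label{lem:limit}
We have $\Im m_\aleph<0$ in the upper half-plane, and for every $f\in L^1(\mathbb R)$
\[
\lim_{|\xi|\to\infty}\int_{\mathbb R}f(w)\,D(\xi,|\xi|^2w)\,\dr w=2\int_{\mathbb R}f(w)\,\theta_\aleph(w)\,\dr w.
\]
\end{lem}

\begin{proof}
\textbf{Step 1}: \emph{Scaling and symmetry}. The one-dimensional problem, in which all integrals are taken over $z$ only, makes sense for any real $\xi\ne0$. After a rotation, a dilation and a shift in $z$, it becomes the problem with $\xi=(1,0,\dots,0)$ on the interval $[-h,h]$ and with spectral parameter $w$, where
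\[
h=\pi|\xi|/2,\qquad w=\Lambda/|\xi|^2.
\]
We omit the factor $\er^{\ir y_1}$ from the components of fields.

The reflection $(\bu_{\tan},u_d)(z)\mapsto(\bu_{\tan},-u_d)(-z)$ preserves $\mathcal E$, the $L^2$ norm and both form domains. Thus the problem splits into two classes: $\bu_{\tan}$ even and $u_d$ odd, or the reverse. Fix one class, and let $V$ and $V_0$ now denote the form domains within it, so that $V_0=\{\bv\in V:v_d(h)=0\}$. Let $\theta_h(w)$ be the difference of their counting functions. Then $D(\xi,|\xi|^2w)$ is the sum of $\theta_h(w)$ over the two classes, and it suffices to show that $\int f\theta_h\to\int f\theta_\aleph$ as $h\to\infty$.

\smallskip
\textbf{Step 2}: \emph{An explicit solution}. For $w\in\mathbb C$ let $p^2=1-\alpha w$ and $q^2=1-w$, and let $A(z)$, $B(z)$ solve $A''=p^2A$, $B''=q^2B$. Define $\bu$ by
\[
u_1=\ir(A+B'),\qquad u_d=A'+B,
\]
all other components being zero. The part containing $A$ is a gradient, on which $\mathcal L=-\alpha^{-1}\Delta$. The part containing $B$ is divergence free, and on it $\mathcal L=-\Delta$. Hence $\mathcal L\bu=w\bu$. Since $\Div\bu=A''-A=-\alpha wA$, the traction at $z=h$ has the components
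\[
(\mathcal T\bu)_1=u_1'+\ir u_d=\ir\left(2A'+(2-w)B\right),
\qquad
(\mathcal T\bu)_d=\lambda\Div\bu+2u_d'=(2-w)A+2B',
\]
and no others.

To place $\bu$ in the first class take $A$, $B$ to be multiples of $\cosh pz$, $\sinh qz$; for the second class take multiples of $\sinh pz$, $\cosh qz$. Then $A'(h)=PA(h)$ and $B'(h)=QB(h)$, where, respectively,
\begin{equation}\label{eq:PQ}
(P,Q)=(p\tanh ph,\ q\coth qh)\qquad\text{or}\qquad(P,Q)=(p\coth ph,\ q\tanh qh).
\end{equation}
Being even in $p$ and $q$, these are meromorphic functions of $w$. They are real on the real axis, and all their zeros and poles are real. Provided $w$ avoids a discrete subset of $\mathbb R$, we can prescribe $A(h)$ and $B(h)$ at will. We make the following choices, all entries being values at $z=h$:
\[
\begin{array}{cccccc}
\toprule
\aleph&A&B&\text{tangential condition}&u_d&(\mathcal T\bu)_d\\
\midrule
\Dir&-Q&1&\bu_{\tan}=0&1-PQ&wQ\\
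\free&w-2&2P&(\mathcal T\bu)_{\tan}=0&wP&4PQ-(2-w)^2\\
\bottomrule
\end{array}
\]
In both cases $\bu\in V$. Write $\mathcal E_w[\bu,\bv]:=\mathcal E[\bu,\bv]-w(\bu,\bv)_{L^2}$. For $\bv\in V$ the two endpoints contribute equally to \eqref{eq:green}, and the tangential terms drop out, because either $\bv_{\tan}$ or $(\mathcal T\bu)_{\tan}$ vanishes there. Therefore
\begin{equation}\label{eq:key}
\mathcal E_w[\bu,\bv]=2\,(\mathcal T\bu)_d(h)\,\overline{v_d(h)}\qquad\text{for all }\bv\in V.
\end{equation}

If $\Im w>0$, then $\bu\ne0$ by the table, so that $\Im\mathcal E_w[\bu]=-\|\bu\|_{L^2}^2\Im w<0$. Taking $\bv=\bu$ in \eqref{eq:key}, we see that $u_d(h)\neq0$ and that the meromorphic function
\begin{equation}\label{eq:mh}
m_h(w):=\frac{(\mathcal T\bu)_d(h)}{u_d(h)}
\qquad\text{satisfies}\qquad\Im m_h(w)<0\quad\text{for }\Im w>0.
\end{equation}

\smallskip
\textbf{Step 3}: \emph{Counting}. For real $w$ outside a discrete set, $u_d(h)$ and $m_h(w)$ are finite, real and non-zero. Then $V=V_0\oplus\mathbb C\bu$. By \eqref{eq:key} this sum is $\mathcal E_w$-orthogonal, and $\mathcal E_w[\bu]=2m_h(w)|u_d(h)|^2$. The number of eigenvalues below $w$ is the largest dimension of a subspace on which $\mathcal E_w$ is negative definite, and this dimension is additive over $\mathcal E_w$-orthogonal sums. Hence $\theta_h(w)=1$ if $m_h(w)<0$, and $\theta_h(w)=0$ if $m_h(w)>0$. In other words, with the argument taken in $[-\pi,0]$,
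\begin{equation}\label{eq:count}
\theta_h(w)=-\frac1\pi\arg m_h(w+\ir0)\qquad\text{for almost every }w\in\mathbb R.
\end{equation}

\smallskip
\textbf{Step 4}: \emph{The limit}. Fix $w$ with $\Im w>0$ and choose $p$, $q$ as in \eqref{eq:pq}. In either class \eqref{eq:PQ} gives $P\to p$ and $Q\to q$ as $h\to\infty$. Comparing the table with \eqref{eq:m}, we find that $m_h(w)\to m_\aleph(w)$. Thus $\Im m_\aleph\le0$, and the inequality is strict because $m_\aleph$ is holomorphic and not constant.

The functions $-\frac1\pi\arg m_h$ and $-\frac1\pi\arg m_\aleph$ are therefore harmonic in the upper half-plane, with values in $(0,1)$, and the former converge pointwise to the latter. A bounded harmonic function is the Poisson integral of its boundary values. So, by \eqref{eq:count}, this convergence means that $\int f\theta_h\to\int f\theta_\aleph$ for every Poisson kernel $f(s)=\pi^{-1}|s-w|^{-2}\Im w$. These kernels span a dense subspace of $L^1(\mathbb R)$, since a bounded function whose Poisson integral vanishes is zero almost everywhere. As $0\le\theta_h\le1$, the convergence extends to all $f\in L^1(\mathbb R)$.
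\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
It remains to sum over $\xi$. Let $\delta(t)$ stand for $\mathcal Z_\DF(t)-\mathcal Z_\Dir(t)$ or $\mathcal Z_\free(t)-\mathcal Z_\FD(t)$, according to the case. By \eqref{eq:NZ},
\[
\delta(t)=\sum_{\xi\in\mathbb Z^{d-1}}F(\xi,t),\qquad F(\xi,t):=t\int_0^\infty\er^{-t\Lambda}D(\xi,\Lambda)\,\dr\Lambda.
\]
For $\zeta\in\mathbb R^{d-1}$ let $\xi_t$ be a lattice point nearest to $\zeta/\sqrt t$, and put $\sigma_t:=t|\xi_t|^2$. Then
\[
t^\nu\delta(t)=\int_{\mathbb R^{d-1}}F(\xi_t,t)\,\dr\zeta.
\]
By \eqref{eq:Dbound} we have $0\le F(\xi_t,t)\le2\er^{t-\kappa\sigma_t}$, and $\sigma_t\ge\frac12|\zeta|^2-d$ for $t\le1$. So the integrand has an integrable majorant.

Fix $\zeta\ne0$ and let $t\to0^+$. Then $|\xi_t|\to\infty$ and $\sigma_t\to|\zeta|^2$, so that $\sigma_t\er^{-\sigma_tw}\to|\zeta|^2\er^{-|\zeta|^2w}$ in $L^1(0,\infty)$. Since $D$ is bounded, Lemma~\ref{lem:limit} yields
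\[
F(\xi_t,t)=\int_0^\infty\sigma_t\er^{-\sigma_tw}D(\xi_t,|\xi_t|^2w)\,\dr w
\ \longrightarrow\ 2\int_0^\infty|\zeta|^2\er^{-|\zeta|^2w}\,\theta_\aleph(w)\,\dr w.
\]
Now $\int_{\mathbb R^{d-1}}|\zeta|^2\er^{-|\zeta|^2w}\,\dr\zeta=\nu\pi^\nu w^{-\nu-1}$, so by dominated convergence and Tonelli's theorem
\[
\lim_{t\to0^+}t^\nu\delta(t)=2\nu\pi^\nu\int_0^\infty\frac{\theta_\aleph(w)}{w^{\nu+1}}\,\dr w.
\]
Together with Lemma~\ref{lem:reflect}, this gives
\[
\mathcal Z_\aleph(t)=Ct^{-d/2}\mp\frac{\pi^\nu}2\left(\alpha^\nu+d-3+4\nu\int_0^\infty\frac{\theta_\aleph(w)}{w^{\nu+1}}\,\dr w\right)t^{-\nu}+o(t^{-\nu}).
\]
Dividing the coefficient of $t^{-\nu}$ by $\Gamma(\nu+1)\Vol_{d-1}(\partial\Omega)=2(2\pi)^{2\nu}\Gamma(\nu+1)$, we get \eqref{eq:phase}.
\end{proof}

\section{Reading off the phase: proof of Theorem~\ref{thm:main}}\label{sec:phase}

By Theorem~\ref{thm:phase} and Fact~\ref{fact:abel}, we only have to evaluate the right-hand side of \eqref{eq:phase}. As $w$ approaches the real axis from above, the limit of $q$ is positive for $w<1$ and equals $-\ir|q|$ for $w>1$. The same holds for $p$, with $\alpha^{-1}$ in place of $1$. In particular, $pq=-\ir r(w)$ for $1<w<\alpha^{-1}$, and $pq=-|pq|$ for $w>\alpha^{-1}$. We shall also use the substitution
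\begin{equation}\label{eq:subst}
4\nu\int_1^{1/\alpha}\frac{\phi(w)}{w^{\nu+1}}\,\dr w=4(d-1)\int_{\sqrt\alpha}^1\tau^{d-2}\phi(\tau^{-2})\,\dr\tau.
\end{equation}

\subsection{Dirichlet boundary conditions}

On the intervals $(0,1)$, $(1,\alpha^{-1})$ and $(\alpha^{-1},\infty)$ the boundary value of $m_\Dir$ is, respectively,
\[
\frac{wq}{1-pq}>0,\qquad\frac{-\ir w|q|}{1+\ir r(w)},\qquad\frac{-\ir w|q|}{1+|pq|}.
\]
Hence, with $\chi$ denoting an indicator function, for almost every $w>0$
\[
\theta_\Dir(w)=\frac12\chi_{(1,\infty)}(w)+\frac1\pi\chi_{(1,1/\alpha)}(w)\arctan r(w).
\]
The first term adds $2$ to the bracket in \eqref{eq:phase}. Applying \eqref{eq:subst} to the second, we obtain \eqref{eq:bDir}.

\subsection{Free boundary conditions}

Since $16p^2q^2-(2-w)^4=-wR_\alpha(w)$, on $(0,1)$ the function $m_\free$ is real and has the sign of $-R_\alpha$. It is thus positive on $(0,\gamma_R^2)$ and negative on $(\gamma_R^2,1)$. On $(1,\alpha^{-1})$ and $(\alpha^{-1},\infty)$ its boundary value is, respectively,
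\[
-\ir\,\frac{4r(w)-\ir(2-w)^2}{wp},\qquad-\ir\,\frac{4|pq|+(2-w)^2}{w|p|}.
\]
Hence, for almost every $w>0$,
\[
\theta_\free(w)=\chi_{(\gamma_R^2,1)}(w)+\frac12\chi_{(1,\infty)}(w)+\frac1\pi\chi_{(1,1/\alpha)}(w)\arctan\frac{(w-2)^2}{4r(w)}.
\]
The first two terms add $4(\gamma_R^{1-d}-1)+2$ to the bracket in \eqref{eq:phase}. Applying \eqref{eq:subst} to the third, we obtain \eqref{eq:bfree}. Theorem~\ref{thm:main} is proved.\qed

\appendix

\section{On earlier work}\label{app:history}

The surface term for $d=3$ was found, for the specific heat and at a physical level of rigour, by Dupuis, Mazo and Onsager \cite{DMO}. The idea of extracting it from a periodic plate is theirs, and in spirit their paper is the closest to this one. Safarov and Vassiliev \cite[\S6.3]{SaVa} stated the coefficients for $d=2,3$, and the result in all dimensions is that of \cite{CFLV}. A general approach to the first two heat coefficients of operators with non-scalar principal symbol is developed in \cite{Avr}. Different values of $\widetilde b_\aleph$ were claimed in \cite{Liu}, and the algorithm behind \cite{CFLV} was disputed in \cite{Liu2}. The proof above confirms the values of \cite{CFLV} independently of that algorithm.

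The tools we use are known. The even and odd solutions in Step~2 are the classical waves in a plate \cite{Lamb}. Capoferri and Mann \cite{CM} computed the second coefficients of the problems DF and FD by Vassiliev's algorithm, and wrote down their spectra on flat cylinders for $d=2,3$. Lemma~\ref{lem:reflect} agrees with their result; see also \cite{BGOP} for heat coefficients under boundary conditions of this kind. Step~3 is the simplest case of Friedlander's comparison of counting functions through a Dirichlet-to-Neumann map \cite{Fri}. The description of a rank one spectral shift as the argument of a function whose imaginary part has constant sign goes back to Krein \cite{Kre}. The passage to the limit in Step~4 is a standard device of that theory, cf.\ \cite{GS}. In lattice dynamics a free surface has long been treated as a perturbation of a solvable model \cite{MW}.

What this note adds is the pairing \eqref{eq:V0}, which turns both problems into rank one perturbations of explicitly solvable ones in every dimension, and the resulting proof of Theorem~\ref{thm:main}.

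\section{Odd dimensions: proof of Corollary~\ref{cor:odd}}\label{app:odd}

Near $w=0$ we have
\begin{equation}\label{eq:taylor}
pq=1-\frac{1+\alpha}2\,w-\frac{(1-\alpha)^2}8\,w^2+O(w^3).
\end{equation}
So $m_\aleph$ extends holomorphically to $w=0$, with $m_\Dir(0)=2/(1+\alpha)$ and $m_\free(0)=2(1-\alpha)$. For $w<0$ we have $pq>1$ and $R_\alpha(w)<0$, so $m_\aleph(w)>0$. Thus both phases vanish on $(-\infty,\gamma_R^2)$. By the Poisson formula used in Step~4, the holomorphic function
\[
\log m_\aleph(w)+\int_0^\infty\left(\frac1{s-w}-\frac1s\right)\theta_\aleph(s)\,\dr s
\]
has zero imaginary part in the upper half-plane, and is therefore constant. Differentiating $k\ge1$ times at $w=0$ we get
\[
\int_0^\infty\frac{\theta_\aleph(s)}{s^{k+1}}\,\dr s=-\frac1{k!}\,(\log m_\aleph)^{(k)}(0),
\]
and the corollary follows from \eqref{eq:phase} with $\nu=k$.\qed

\medskip

For example, when $d=3$ the expansion \eqref{eq:taylor} gives
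\[
b_\Dir=-\frac{2\alpha^2+\alpha+3}{16\pi\mu\,(1+\alpha)},\qquad
b_\free=\frac{2\alpha^2-3\alpha+3}{16\pi\mu\,(1-\alpha)},
\]
in agreement with \cite[Tables~1 and~2]{CFLV}.\footnote{In the arXiv version of \cite{CFLV} the odd-dimensional formulae and tables carry the factor $\mu^k$. By scaling, and by the main theorem there, it should read $\mu^{-k}$.}

\end{document}
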